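\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Nu}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the Pohozaev identity]
{A short proof of the Pohozaev identity\\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ortega's Pohozaev identity for the fractional
$p$-Laplacian on bounded open sets, in the same range
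$s>\max\{\frac12-\frac1p,0\}$ and with the same boundary coefficient.
A Green formula lets us deform the solution along an arbitrary vector
field, and Fatou's lemma then gives one inequality in the identity.
The opposite field gives the other. The only regularity theorem we
quote is the continuity of $u/d^s$ up to the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

The identity of Pohozaev (cf.~\cite{P65}, and \cite{GV89} for the
$p$-Laplacian) writes the variation of the energy of a solution under a
deformation of space as a boundary integral. Ros-Oton and Serra
(cf.~\cite{RS14}) found its analogue for the fractional Laplacian, where
the trace of $u/d^s$ replaces the normal derivative, $d$ being the
distance to the boundary. Djitte, Fall and Weth (cf.~\cite{DFW}) passed
from dilations to general vector fields.

For the fractional $p$-Laplacian, an identity of this kind was
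conjectured in \cite{ILPS16} and recently proved by Ortega
(cf.~\cite{O26}). His proof, the only one we know, computes the exact
first-order size of a convexity remainder. The lower bound for this
remainder is a simple rescaling argument. The upper bound needs interior
H\"older estimates with exponent larger than $s$, an iteration of higher
differentiability theorems, a local comparison of two equations, and
covering arguments on dyadic layers. We show that the upper bound, and
all these steps with it, can be omitted.

We use the notation of \cite{O26}. Throughout, $N\ge2$, $1<p<\infty$,
$0<s<1$, and $\Omega\subset\R^N$ is a bounded open set with $C^{1,1}$
boundary and outer unit normal $\nu$. We write
$d(x)=\dist(x,\partial\Omega)$ for all $x\in\R^N$, $J(t)=|t|^{p-2}t$,
$\delta v=v(x)-v(y)$, and
\begin{equation}\label{normalization}
 K_0(x,y)=\frac{C_{N,s,p}}{2|x-y|^{N+sp}},\qquad
 C_{N,s,p}=\frac{sp(1-s)2^{2s-2}\,\Gamma(\frac{N+sp}2)}
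 {\pi^{\frac{N-1}2}\Gamma(\frac{p+1}2)\Gamma(2-s)}.
\end{equation}
Double integrals against $K_0$ are taken with respect to $dx\,dy$, over
$\R^{2N}$ unless another set is indicated. The space $W^{s,p}_0(\Omega)$
consists of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ in
$\Omega^c$. Let $f\in C^{0,1}_{\rm loc}(\R)$ and $F(t)=\int_0^tf$. We call
$u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ a bounded weak solution of
\begin{equation}\label{problem}
 (-\Delta)^s_pu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,
\end{equation}
if
\begin{equation}\label{weak}
 \E(u,\varphi):=\iint J(\delta u)\,\delta\varphi\,K_0
 =\int_\Omega f(u)\varphi\,dx
 \qquad\text{for all }\varphi\in W^{s,p}_0(\Omega).
\end{equation}
The boundary coefficient is built from the profile $g(t)=t_+^s$ and the
convexity remainder
\[
 B_p(a,b)=\frac{|b|^p-|a|^p}p-J(a)(b-a)
 =\int_a^b\bigl(J(\tau)-J(a)\bigr)\,d\tau\ge0,
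\]
by the formulas
\begin{equation}\label{cdef}
 c_{s,p}=\frac{C_{1,s,p}}2K_{s,p},\qquad
 K_{s,p}=\iint_{\R^2}\frac{B_p(g(r)-g(t),\,g(r-1)-g(t-1))}
 {|r-t|^{1+sp}}\,dr\,dt.
\end{equation}
To a vector field $X$ we associate
\begin{gather*}
 L_X(x,y)=\dv X(x)+\dv X(y)-(N+sp)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},\\
 \Lambda(X)=\int_\Omega F(u)\dv X\,dx-\frac{C_{N,s,p}}{2p}
 \iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}L_X(x,y)\,dx\,dy.
\end{gather*}

\noindent\textbf{Sketch of the proof.}
Let $u_h$ be the composition of $u$ with the flow of $X$ at time $h>0$.
Then $\Lambda(X)$ is the derivative of the energy of $u_h$ at $h=0$. In
\cite{O26} the field points outward, so that $u_h$ is admissible in
\eqref{weak}. We allow the support of $u_h$ to leave $\Omega$. By a Green
formula, the change of energy is then $R_h-Q_h-T_h$. Here $R_h$ is an
integral of $B_p$, $T_h$ is the Taylor remainder of $F$, and $Q_h$ is an
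explicit integral over $\Omega^c$. Fatou's lemma bounds $R_h/h$ from
below, dominated convergence gives the limit of $Q_h/h$, and the same
decomposition of the energy forces $T_h=o(h)$. After a one-dimensional
computation, these facts add up to
\begin{equation}\label{onesided}
 \Lambda(X)\ge c_{s,p}\int_{\partial\Omega}
 \Bigl|\frac u{d^s}\Bigr|^pX\cdot\nu\,d\sigma
 \qquad\text{for every }X.
\end{equation}
Both sides are linear in $X$, so they are equal. This proves the
following theorem, which is \cite[Theorem~1.2]{O26} with slightly weaker
assumptions on $\Omega$ and $X$ (both are $C^2$ there).

\begin{theorem}\label{thm:main}
Let $N\ge2$, $1<p<\infty$ and
\begin{equation}\label{range}
 \max\Bigl\{\frac12-\frac1p,0\Bigr\}<s<1.
\end{equation}
Suppose that $\Omega\subset\R^N$ is open and bounded with $C^{1,1}$
boundary, $f\in C^{0,1}_{\rm loc}(\R)$, and $u$ is a bounded weak
solution of \eqref{problem}. Then $\psi=u/d^s$ extends continuously to
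$\overline\Omega$, and
\begin{equation}\label{identity}
 \Lambda(X)=c_{s,p}\int_{\partial\Omega}|\psi|^pX\cdot\nu\,d\sigma
\end{equation}
for all $X\in C^1(\R^N;\R^N)$ with bounded derivative. In particular,
\begin{equation}\label{pohozaev}
 N\int_\Omega F(u)\,dx-\frac{N-sp}p\int_\Omega uf(u)\,dx
 =c_{s,p}\int_{\partial\Omega}|\psi|^px\cdot\nu\,d\sigma.
\end{equation}
Here $0<c_{s,p}<\infty$ and $c_{s,2}=\Gamma(1+s)^2/2$.
\end{theorem}

As in \cite{O26}, the continuity of $\psi$ is quoted from
\cite{IMS20,IM24}. Everything else is proved below, but several ideas
come from earlier work. The remainders $R_h$ and $T_h$, the constant
$K_{s,p}$, and the lower bound for $R_h$ by rescaling are due to Ortega.
Perera and Sportelli (cf.~\cite{PS26}) observed, for weighted problems in
$\R^N$, where there is no boundary term, that a nonnegative convexity
remainder need not be estimated. Green formulas with an exterior term
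appear in \cite{DRV17,BMPS20}. H.~Chen and R.~Chen (cf.~\cite{CC26})
combine such a formula with mollification to prove a Pohozaev identity
for a linear operator, and Lemma~\ref{lem:green} is a nonlinear
counterpart of their Lemma~2.3. Our bound for $T_h$ adapts Savar\'e's
variational difference quotients (cf.~\cite{S98}), in the form with
second differences used in \cite{BN23,BLN24}. What we add is the exact
balance between $R_h$ and $Q_h$ in Proposition~\ref{prop:constant}, which
gives \eqref{onesided} the same coefficient for both signs of $X\cdot\nu$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:green} contains the one-dimensional computation and the
Green formula. Section~\ref{sec:deformation} decomposes the change of
energy and shows that $T_h=o(h)$. Section~\ref{sec:boundary} passes to
the limit.

\section{The boundary coefficient and a Green formula}\label{sec:green}

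We begin on the real line, where $\delta v$ means $v(r)-v(t)$. Let
$\kappa=\int_0^\infty t^{s(p-1)}(1+t)^{-1-sp}\,dt<\infty$. By scaling,
\begin{equation}\label{kappa}
 \int_\R\frac{g(t)^{p-1}}{|r-t|^{1+sp}}\,dt=\kappa|r|^{-s}
 \qquad\text{for }r<0.
\end{equation}
The next lemma includes the known fact that $(-\Delta)^s_pg=0$ in
$(0,\infty)$ (cf.~\cite{IMS16}).

\begin{lemma}\label{lem:line}
If $\varphi\in W^{1,1}(\R)$ has compact support, then
\[
 \iint_{\R^2}\frac{J(\delta g)\,\delta\varphi}{|r-t|^{1+sp}}\,dr\,dt
 =-2\kappa\int_{-\infty}^0|r|^{-s}\varphi(r)\,dr.
\]
\end{lemma}

\begin{proof}
The integral converges absolutely, because $|\delta g|\le|r-t|^s$ and
$\|\varphi(\cdot+\tau)-\varphi\|_1\le C\min\{1,|\tau|\}$. By symmetry it
is twice the sum of the integrals over $\{t<0<r\}$ and $\{0<t<r\}$. Put
$I=\int_0^\infty r^{-s}\varphi(r)\,dr$. In the first region we integrate
the terms with $\varphi(r)$ and $\varphi(t)$ separately, and
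\eqref{kappa} gives
\[
 \frac I{sp}-\kappa\int_{-\infty}^0|t|^{-s}\varphi(t)\,dt.
\]
In the second we set $t=\tau r$ and use
$\int_0^\infty r^{-s}\varphi(\tau r)\,dr=\tau^{s-1}I$ to get
\[
 I\int_0^1\frac{(1-\tau^s)^{p-1}(1-\tau^{s-1})}{(1-\tau)^{1+sp}}\,d\tau
 =\frac I{sp}\left[\frac{(1-\tau^s)^p}{(1-\tau)^{sp}}\right]_0^1
 =-\frac I{sp}.\qedhere
\]
\end{proof}

The one-dimensional models of $R_h$ and $Q_h$ are, for $\ell\in\R$,
\[
 k(\ell)=\iint_{\R^2}\frac{B_p(g(r)-g(t),\,g(r-\ell)-g(t-\ell))}
 {|r-t|^{1+sp}}\,dr\,dt,\qquad
 q(\ell)=2\kappa\int_{-\infty}^0\frac{g(r-\ell)}{|r|^s}\,dr.
\]

\begin{proposition}\label{prop:constant}
One has $0<K_{s,p}<\infty$ and
\begin{equation}\label{balance}
 k(\ell)-q(\ell)=\ell K_{s,p}\qquad\text{for every }\ell\in\R.
\end{equation}
Moreover, $c_{s,2}=\Gamma(1+s)^2/2$.
\end{proposition}

\begin{proof}
By scaling, $k$ and $q$ are positively homogeneous of degree one. Also
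$q(1)=0$, $q(-1)<\infty$, and $k(1)=K_{s,p}>0$, the integrand being
positive for $0<t<r<1$. Since $k\ge0$, both the finiteness of $K_{s,p}$
and \eqref{balance} will follow from
\begin{equation}\label{sum}
 k(1)+k(-1)=q(-1).
\end{equation}
Let $g_*=g(\cdot+1)$ and $v=g_*-g$. Translate both variables by $1$ in
$k(1)$ and use $B_p(a,b)+B_p(b,a)=(J(b)-J(a))(b-a)$. This gives
\begin{equation}\label{symmetric}
 k(1)+k(-1)=\iint_{\R^2}
 \frac{(J(\delta g_*)-J(\delta g))\,\delta v}{|r-t|^{1+sp}}\,dr\,dt.
\end{equation}
The function $v$ is nonnegative, vanishes on $(-\infty,-1]$ and tends to
$0$ at $+\infty$. Hence, for $\lambda>0$, the function
$v_\lambda=(v-\lambda)_+$ belongs to $W^{1,1}(\R)$ and has compact support
in $(-1,\infty)$. We apply Lemma~\ref{lem:line} to $g$ and, after a
translation, to $g_*$. The term with $g_*$ is zero, and so
\[
 \iint_{\R^2}
 \frac{(J(\delta g_*)-J(\delta g))\,\delta v_\lambda}{|r-t|^{1+sp}}\,dr\,dt
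 =2\kappa\int_{-\infty}^0|r|^{-s}v_\lambda(r)\,dr.
\]
Both factors in the numerator have the sign of $\delta v$ or vanish, and
$|\delta v_\lambda|$ increases to $|\delta v|$ as $\lambda\downarrow0$.
By monotone convergence the left side tends to \eqref{symmetric} and the
right side to $q(-1)$. This proves \eqref{sum}.

If $p=2$, then $B_2$ is symmetric and $k(1)=k(-1)$. Thus $K_{s,2}=q(-1)/2$
is a product of two beta integrals:
\[
 K_{s,2}=\frac{\Gamma(1+s)\Gamma(s)}{\Gamma(1+2s)}\,\Gamma(1+s)\Gamma(1-s).
\]
By the duplication formula,
$C_{1,s,2}=\Gamma(1+2s)/(\Gamma(s)\Gamma(1-s))$, which gives $c_{s,2}$.
\end{proof}

We return to $\R^N$ and state the result that we quote.

\begin{theorem}[{\cite[Theorem 1.1]{IM24}; \cite[Theorem 1.1]{IMS20} for
$p\ge2$}]\label{thm:IM}
Let $p>1$, $0<s<1$, and let $\Omega$ be a bounded domain with $C^{1,1}$
boundary. If $u\in W^{s,p}_0(\Omega)$ solves $(-\Delta)^s_pu=G$ weakly in
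$\Omega$, with $G\in L^\infty(\Omega)$, then $u/d^s$ has a H\"older
continuous extension to $\overline\Omega$.
\end{theorem}

Connectedness is not needed. Indeed, our $\Omega$ has finitely many
components, at positive distance from each other, and setting a bounded
solution equal to zero outside one of them changes the right-hand side in
that component by a bounded function.

From now on $u$ is a bounded weak solution of \eqref{problem}. Constants
$C$ may depend on $u$ and on the data, but not on the small parameters
$\varepsilon$ and $h$. Let $\rho=d$ in $\Omega$ and $\rho=-d$ in
$\Omega^c$, and extend $\psi$ to a bounded continuous function on $\R^N$.
Then
\begin{equation}\label{profile}
 u=\psi\,g(\rho)\quad\text{and}\quad|u|\le Cd^s\qquad\text{in }\R^N.
\end{equation}
We recall that $\rho$ is $C^1$ near $\partial\Omega$, with
$\nabla\rho=-\nu$ on $\partial\Omega$. For some $\rho_0>0$, the map
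$(z,\tau)\mapsto z-\tau\nu(z)$ is bi-Lipschitz from
$\partial\Omega\times(-\rho_0,\rho_0)$ onto $\{d<\rho_0\}$, its Jacobian
is $1+O(|\tau|)$, and $\rho(z-\tau\nu(z))=\tau$. In particular
$|\{d<\varepsilon\}|\le C\varepsilon$ and
$\int_{\{d<\varepsilon\}}d^{-s}\le C\varepsilon^{1-s}$ for small
$\varepsilon$.

For $x\notin\overline\Omega$ define
\[
 \Nu(x)=2\int_\Omega J(u(y))K_0(x,y)\,dy.
\]
Up to sign, this is the nonlocal normal derivative of
\cite{DRV17,BMPS20}. If $y\in\Omega$, the segment from $x$ to $y$ meets
$\partial\Omega$, so $d(x),d(y)\le|x-y|$. Hence, by \eqref{profile},
\begin{equation}\label{exterior}
 |u(y)|\le C|x-y|^s\,\mathbf 1_{\{|x-y|\ge d(x)\}}
 \qquad(x\notin\overline\Omega,\ y\in\R^N),
\end{equation}
and integration gives $|\Nu|\le Cd^{-s}$.

\begin{lemma}\label{lem:green}
If $\varphi\in W^{s,p}(\R^N)$ is bounded and has compact support, then
\[
 \E(u,\varphi)=\int_\Omega f(u)\varphi\,dx-\int_{\Omega^c}\Nu\varphi\,dx.
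\]
\end{lemma}

\begin{proof}
Let $\zeta=(1-d/\varepsilon)_+$. The functions $(1-\zeta)\mathbf 1_\Omega$
and $(1-\zeta)\mathbf 1_{\Omega^c}$ are bounded and Lipschitz, so their
products with $\varphi$ lie in $W^{s,p}(\R^N)$. The formula holds for the
first product by \eqref{weak}. It holds for the second by Fubini's
theorem, since only pairs with exactly one point in $\Omega$ contribute.
As $\Nu\varphi\in L^1(\Omega^c)$, it remains to show that
$\E(u,\zeta\varphi)\to0$ when $\varepsilon\downarrow0$.

Write $\delta(\zeta\varphi)=\zeta(x)\delta\varphi+\varphi(y)\delta\zeta$.
The first term contributes $o(1)$ by dominated convergence, so it is
enough to prove that $\iint|\delta u|^{p-1}|\delta\zeta|K_0\to0$. Let
$S=\{d<2\varepsilon\}$ and $\lambda=\sup_S|u|\le C\varepsilon^s$. Test
\eqref{weak} with $v=\max\{-\lambda,\min\{u,\lambda\}\}$. Since
$J(\delta u)\delta v\ge0$ and $v=u$ on $S$, we get
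$\iint_{S^2}|\delta u|^pK_0\le C\varepsilon^s$. Moreover,
\[
 \iint|\delta\zeta|^pK_0\le C\varepsilon\int_{\R^N}
 \frac{\min\{1,|w|/\varepsilon\}^p}{|w|^{N+sp}}\,dw\le C\varepsilon^{1-sp}.
\]
By H\"older's inequality, the pairs in $S^2$ contribute at most
$C\varepsilon^{(1-s)/p}$. For any other pair with $\delta\zeta\ne0$ we may
assume by symmetry that $d(x)<\varepsilon$ and $d(y)\ge2\varepsilon$. Then
$|x-y|\ge d(y)/2\ge\varepsilon$, and $|\delta u|\le C|x-y|^s$ by
\eqref{profile}. These pairs contribute at most
$C\varepsilon\int_{|w|\ge\varepsilon}|w|^{-N-s}\,dw\le C\varepsilon^{1-s}$.
\end{proof}

\section{The energy of a deformed solution}\label{sec:deformation}

Fix $X\in C^1(\R^N;\R^N)$ with bounded derivative. No sign is imposed on
$X\cdot\nu$. Let $(\Phi_h)_{h\in\R}$ be its flow, and set
\[
 u_h=u\circ\Phi_h,\qquad D_h=u_h-u,\qquad
 \F[v]=\frac1p\iint|\delta v|^pK_0-\int_{\R^N}F(v)\,dx.
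\]
Let $j_h=\det D\Phi_h$ and
$K_h(x,y)=K_0(\Phi_h(x),\Phi_h(y))j_h(x)j_h(y)$. Taking logarithmic
derivatives in $h$, we find
\[
 j_h(x)=\exp\int_0^h\dv X(\Phi_\tau(x))\,d\tau,\qquad
 \frac{K_h(x,y)}{K_0(x,y)}
 =\exp\int_0^hL_X(\Phi_\tau(x),\Phi_\tau(y))\,d\tau,
\]
where $\dv X$ and $L_X$ are bounded. A change of variables shows that
$u_h\in W^{s,p}(\R^N)$ and
$\F[u_h]=\frac1p\iint|\delta u|^pK_{-h}\,dx\,dy-\int_\Omega F(u)j_{-h}\,dx$.
By dominated convergence,
\begin{equation}\label{variation}
 \F[u_h]-\F[u]=h\Lambda(X)+o(h).
\end{equation}
On the other hand, the definition of $B_p$ and Lemma~\ref{lem:green} with
$\varphi=D_h$ give
\begin{equation}\label{split}
 \F[u_h]-\F[u]=R_h-Q_h-T_h,
\end{equation}
where
\begin{gather*}
 R_h=\iint B_p(\delta u,\delta u_h)K_0,\qquad
 Q_h=\int_{\Omega^c}\Nu u_h\,dx,\\
 T_h=\int_\Omega\bigl(F(u_h)-F(u)-f(u)D_h\bigr)\,dx
 +\int_{\Omega^c}F(u_h)\,dx.
\end{gather*}

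For $0\le h\le1$ the functions $u_h$ vanish outside a fixed ball $U$, and
$|\Phi_h(x)-x|\le Mh$ on $U$ for some $M$. If $x\in\Omega^c$ and
$u_h(x)\ne0$, the segment from $x$ to $\Phi_h(x)$ meets $\partial\Omega$.
Thus \eqref{profile} gives
\begin{equation}\label{spill}
 |u_h|\le Ch^s\,\mathbf 1_{\{d\le Mh\}}\qquad\text{in }\Omega^c.
\end{equation}
Since $|\Nu|\le Cd^{-s}$ and $f$ is locally Lipschitz, for small $h>0$ we
obtain
\begin{equation}\label{rough}
 |Q_h|\le Ch,\qquad|T_h|\le C\|D_h\|_2^2+Ch^{1+s}.
\end{equation}
The next lemma is the only place where \eqref{range} is used.

\begin{lemma}\label{lem:T}
If \eqref{range} holds, then $\|D_h\|_2^2=o(h)$, and hence $T_h=o(h)$, as
$h\downarrow0$.
\end{lemma}

\begin{proof}
Put $m=\max\{p,2\}$ and $\omega(h)=h^{-1/2}\|D_h\|_2$. On a bounded
interval one has $|J(b)-J(a)|\ge c|b-a|^{m-1}$ with $c>0$; for $p<2$ this
holds because $J'$ has a positive lower bound there. Therefore
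$|\delta D_h|^m\le CB_p(\delta u,\delta u_h)$. Let
$E_h(x)=\int_{\R^N}|\delta D_h|^mK_0\,dy$. By \eqref{variation},
\eqref{split} and \eqref{rough},
\[
 \int_{\R^N}E_h\,dx\le CR_h\le Ch\bigl(1+\omega(h)^2\bigr).
\]
The group property of the flow gives $D_{2h}-2D_h=D_h\circ\Phi_h-D_h$.
If $x\in U$ and $|y-x|<h$, then $|y-\Phi_h(x)|<(M+1)h$. Averaging over
these $y$,
\begin{align*}
 |D_{2h}(x)-2D_h(x)|^m
 &\le\frac C{h^N}\int_{|y-x|<h}
 \bigl(|D_h(\Phi_h(x))-D_h(y)|^m+|D_h(x)-D_h(y)|^m\bigr)\,dy\\
 &\le Ch^{sp}\bigl(E_h(\Phi_h(x))+E_h(x)\bigr).
\end{align*}
We integrate over $U$. Since $j_{-h}\le C$ and $m\ge2$, it follows that
\[
 2\|D_h\|_2-\|D_{2h}\|_2\le C\|D_{2h}-2D_h\|_{L^m(U)}
 \le Ch^{\frac{1+sp}m}\bigl(1+\omega(h)\bigr).
\]
Dividing by $h^{1/2}$, we get
\[
 2\omega(h)\le\sqrt2\,\omega(2h)+Ch^\theta\bigl(1+\omega(h)\bigr),\qquad
 \theta=\frac{1+sp}m-\frac12,
\]
and \eqref{range} says exactly that $\theta>0$. For small $h$ we have
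$Ch^\theta\le\frac12$, so that
$\frac32\omega(h)\le\sqrt2\,\omega(2h)+Ch^\theta$. The finite numbers
$\omega_n=\sup\{\omega(h):2^{-n-1}<h\le2^{-n}\}$ thus satisfy
$\omega_n\le\frac{2\sqrt2}3\,\omega_{n-1}+C2^{-n\theta}$ for large $n$.
As $2\sqrt2<3$, they tend to zero.
\end{proof}

\section{Boundary limits and the Pohozaev identity}\label{sec:boundary}

It remains to rescale $R_h$ and $Q_h$ at the boundary. Pointwise
convergence of the integrands is enough.

\begin{proposition}\label{prop:boundary}
For every $0<s<1$,
\[
 \liminf_{h\downarrow0}\frac{R_h}h\ge\frac{C_{1,s,p}}2
 \int_{\partial\Omega}|\psi|^pk(X\cdot\nu)\,d\sigma,\qquad
 \lim_{h\downarrow0}\frac{Q_h}h=\frac{C_{1,s,p}}2
 \int_{\partial\Omega}|\psi|^pq(X\cdot\nu)\,d\sigma.
\]
\end{proposition}

\begin{proof}
We parametrize the pairs with $d(x)<\rho_0$ by $x=z-hr\nu(z)$ and
$y=x+hw$, where $z\in\partial\Omega$, $|r|<\rho_0/h$ and $w\in\R^N$. Then
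\begin{equation}\label{measure}
 \frac1hK_0\,dx\,dy=\frac{C_{N,s,p}}2\,h^{-sp}\,
 \frac{1+O(h|r|)}{|w|^{N+sp}}\,dw\,dr\,d\sigma(z).
\end{equation}
Fix $(z,r,w)$ and put $t=r-w\cdot\nu(z)$ and $\ell=X(z)\cdot\nu(z)$. For
fixed $a\in\R^N$ we have $\Phi_h(z+ha)=z+h(a+X(z))+o(h)$ and
$\rho(z+ha+o(h))=-h\,a\cdot\nu(z)+o(h)$. Hence \eqref{profile} gives
\begin{equation}\label{blowup}
 h^{-s}\bigl(u(x),u(y),u_h(x),u_h(y)\bigr)\longrightarrow
 \psi(z)\bigl(g(r),g(t),g(r-\ell),g(t-\ell)\bigr).
\end{equation}
These limits depend on $w$ only through $t$. For measurable $G\ge0$,
integration in the directions orthogonal to $\nu(z)$ gives
\begin{equation}\label{tangential}
 C_{N,s,p}\int_{\R^N}\frac{G(r-w\cdot\nu(z))}{|w|^{N+sp}}\,dw
 =C_{1,s,p}\int_\R\frac{G(t)}{|r-t|^{1+sp}}\,dt,
\end{equation}
because, by a beta integral and \eqref{normalization},
\[
 \int_{\R^{N-1}}(1+|w'|^2)^{-\frac{N+sp}2}\,dw'
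 =\frac{\pi^{\frac{N-1}2}\Gamma(\frac{1+sp}2)}{\Gamma(\frac{N+sp}2)}
 =\frac{C_{1,s,p}}{C_{N,s,p}}.
\]

The integrand of $R_h$ is nonnegative, so we may discard the pairs with
$d(x)\ge\rho_0$. Since $B_p(\lambda a,\lambda b)=|\lambda|^pB_p(a,b)$ for
$\lambda\in\R$, the first claim follows from Fatou's lemma and
\eqref{measure}--\eqref{tangential}.

For the second, write $Q_h=2\iint_{\Omega^c\times\R^N}u_h(x)J(u(y))K_0$.
By \eqref{spill}, only $-M\le r<0$ contributes when $h$ is small. By
\eqref{exterior} and \eqref{spill}, the integrand of $Q_h/h$ in the
variables $(z,r,w)$ is bounded in absolute value by
\[
 C\,\mathbf 1_{\{-M\le r<0\}}\mathbf 1_{\{|w|\ge|r|\}}\,|w|^{-N-s},
\]
which is integrable because $0<s<1$. Dominated convergence,
\eqref{blowup} and \eqref{tangential} give
\[
 \lim_{h\downarrow0}\frac{Q_h}h=C_{1,s,p}\int_{\partial\Omega}|\psi|^p
 \int_{-\infty}^0g(r-X\cdot\nu)\int_\R
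 \frac{g(t)^{p-1}}{|r-t|^{1+sp}}\,dt\,dr\,d\sigma.
\]
By \eqref{kappa}, this is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements about $\psi$ and $c_{s,p}$ are contained in
Theorem~\ref{thm:IM} and Proposition~\ref{prop:constant}. By
\eqref{variation}, \eqref{split}, Lemma~\ref{lem:T},
Proposition~\ref{prop:boundary} and \eqref{balance},
\begin{align*}
 \Lambda(X)=\lim_{h\downarrow0}\frac{R_h-Q_h-T_h}h
 &\ge\frac{C_{1,s,p}}2\int_{\partial\Omega}|\psi|^p
 \bigl(k(X\cdot\nu)-q(X\cdot\nu)\bigr)\,d\sigma\\
 &=c_{s,p}\int_{\partial\Omega}|\psi|^pX\cdot\nu\,d\sigma.
\end{align*}
The same inequality for $-X$ is the reverse inequality for $X$, and
\eqref{identity} follows. For $X(x)=x$ we have $\dv X=N$ and $L_X=N-sp$.
Since $\iint|\delta u|^pK_0=\int_\Omega uf(u)\,dx$ by \eqref{weak}, we
obtain \eqref{pohozaev}.
\end{proof}

Lemma~\ref{lem:T} entered only through the inequality
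$\limsup_{h\downarrow0}T_h/h\le0$. This removes the restriction on $s$ in
some cases, among them the torsion problem $f\equiv1$.

\begin{corollary}
If $f$ is nonincreasing, Theorem~\ref{thm:main} holds for all $0<s<1$ and
$1<p<\infty$.
\end{corollary}

\begin{proof}
Since $F$ is concave, the first integral in $T_h$ is nonpositive. The
second is $O(h^{1+s})$ by \eqref{spill}. Thus
$\limsup_{h\downarrow0}T_h/h\le0$ for every $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMPS20} B. Barrios, L. Montoro, I. Peral, F. Soria,
\emph{Neumann conditions for the higher order $s$-fractional Laplacian
$(-\Delta)^su$ with $s>1$}, arXiv:1806.05593.

\bibitem{BLN24} J. P. Borthagaray, W. Li, R. H. Nochetto,
\emph{Quasi-linear fractional-order operators in Lipschitz domains},
arXiv:2305.17818.

\bibitem{BN23} J. P. Borthagaray, R. H. Nochetto,
\emph{Besov regularity for the Dirichlet integral fractional Laplacian in
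Lipschitz domains}, arXiv:2110.02801.

\bibitem{CC26} H. Chen, R. Chen,
\emph{Pohozaev identities for the fractional-logarithmic Laplacian},
arXiv:2612.28029.

\bibitem{DRV17} S. Dipierro, X. Ros-Oton, E. Valdinoci,
\emph{Nonlocal problems with Neumann boundary conditions},
Rev. Mat. Iberoam. \textbf{33} (2017), 377--416.

\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth,
\emph{A generalized fractional Pohozaev identity and applications},
arXiv:2112.10653.

\bibitem{GV89} M. Guedda, L. V\'eron,
\emph{Quasilinear elliptic equations involving critical Sobolev
exponents}, Nonlinear Anal. \textbf{13} (1989), 879--902.

\bibitem{ILPS16} A. Iannizzotto, S. Liu, K. Perera, M. Squassina,
\emph{Existence results for fractional $p$-Laplacian problems via Morse
theory}, Adv. Calc. Var. \textbf{9} (2016), 101--125.

\bibitem{IM24} A. Iannizzotto, S. Mosconi,
\emph{Fine boundary regularity for the singular fractional
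$p$-Laplacian}, J. Differential Equations \textbf{412} (2024), 322--379;
arXiv:2402.02448.

\bibitem{IMS16} A. Iannizzotto, S. Mosconi, M. Squassina,
\emph{Global H\"older regularity for the fractional $p$-Laplacian},
Rev. Mat. Iberoam. \textbf{32} (2016), 1353--1392.

\bibitem{IMS20} A. Iannizzotto, S. Mosconi, M. Squassina,
\emph{Fine boundary regularity for the degenerate fractional
$p$-Laplacian}, J. Funct. Anal. \textbf{279} (2020), 108659;
arXiv:1807.09497.

\bibitem{O26} A. Ortega,
\emph{Boundary concentration and Pohozaev identity for the fractional
$p$-Laplacian}, arXiv:2611.27394.

\bibitem{PS26} K. Perera, C. Sportelli,
\emph{A scaling-based approach to mixed fractional $p$-Laplacian
equations in $\R^N$}, arXiv:2611.20796.

\bibitem{P65} S. I. Pohozaev,
\emph{On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$},
Dokl. Akad. Nauk SSSR \textbf{165} (1965), 36--39.

\bibitem{RS14} X. Ros-Oton, J. Serra,
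\emph{The Pohozaev identity for the fractional Laplacian},
Arch. Ration. Mech. Anal. \textbf{213} (2014), 587--628.

\bibitem{S98} G. Savar\'e,
\emph{Regularity results for elliptic equations in Lipschitz domains},
J. Funct. Anal. \textbf{152} (1998), 176--201.

\end{thebibliography}
\end{document}
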